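# Exotic Harmonium Model: Analytical Mass and Frequency Dependence of the Correlation Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exotic Harmonium consists of an electron and a positively charged particle (PCP) of mass $m$, which attract each other inside harmonic traps of frequency $\omega$. Numerical work has identified an atom-like and a particle-in-trap-like regime, but has left the region between them unexplained. We treat the model analytically. The correlation energy relative to the mean-field state is proved to be of order $(1+\omega)/(\sqrt m+m\omega)$ throughout the parameter space. For heavy PCPs we derive a formula whose relative error is $O(m^{-1/2}\ln m)$ uniformly over all frequencies, together with the factor by which the mean field overlocalizes the PCP. For every mass, we obtain the high-frequency limit in closed form. The intermediate region is thereby resolved into three crossovers, at $\omega\sim m^{-1}$, $m^{-1/2}$ and $1$, with explicit crossover functions for the first two. We also show that, for heavy PCPs, the correlation energy and the non-adiabatic energy exchange dominance at a unique limiting frequency.

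## I. Introduction

Much of what is known exactly about electron-electron correlation comes from two-electron models. For Harmonium, perturbation theory [1] leads to a closed form for the high-density correlation energy [2], and similar limits are known for other confinements [3]. Multi-component (MC) quantum chemistry, which assigns orbitals to protons, muons or positrons as well as to electrons [4], has few benchmarks of this kind. They are needed because its starting point, the MC Hartree-Fock (MC-HF) wavefunction, contains no electron-PCP correlation.

Riyahi, Goli and Shahbazian introduced the exotic Harmonium to isolate this correlation [5] and surveyed it numerically [6]. The same separable Hamiltonian describes excitons in parabolic quantum dots [7]. The survey found strong correlation effects in weak traps, small effects in strong traps, and an intermediate regime that resisted interpretation. It left the analytical dependence on $m$ and $\omega$ open. Riyahi's thesis [8] approaches this dependence through a compact variational wavefunction and regression.

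Two other lines of work are relevant. Gharabaghi and Shahbazian argued, using Gaussian nuclear orbitals, that the mean-field theory reduces to the clamped-nucleus theory at large mass, with a nuclear kinetic energy of order $m^{-1/2}$ [9]. In atomic physics, the level shift caused by a *prescribed* nuclear charge distribution is known to involve its mean square radius and its third Zemach (Friar) moment [10]. Both moments appear below, for a distribution that is determined self-consistently.

In the present study we derive the mass and frequency dependence with controlled errors, without restricting the orbitals to any ansatz. The main difficulty is uniformity in $\omega$, since in a strong trap the correlation energy is a small difference of large energies. We avoid this cancellation by writing the correlation energy as a sum of squares.

## II. Theory

### A. The exotic Harmonium model

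Let $\mathbf x$ and $\mathbf y$ be the positions of the electron and the PCP. In atomic units, with $m\ge1$ and $\omega>0$,

$$
\hat H=-\frac12\nabla_x^2-\frac1{2m}\nabla_y^2+\frac{\omega^2}{2}(x^2+my^2)-\frac1{|\mathbf x-\mathbf y|}. \tag{1}
$$

Put $M=1+m$, $\mu=m/M$ and $\mathbf r=\mathbf x-\mathbf y$. The center of mass separates as an oscillator of mass $M$. Hence $E_{\rm exact}=3\omega/2+E_r$, where $E_r$ is the lowest eigenvalue of

$$
\hat H_r=-\frac{1}{2\mu}\nabla^2+\frac12\mu\omega^2r^2-\frac1r .
$$

We write its normalized ground state as $\psi(r)=\psi(0)e^{-\mu\omega r^2/2+g(r)}$, so that

$$
\Psi_{\rm exact}\propto\exp\left[-\tfrac12\omega x^2-\tfrac12m\omega y^2+g(|\mathbf x-\mathbf y|)\right]. \tag{2}
$$

The intracule density is $\rho=\psi^2$, and $\langle\cdot\rangle$ denotes an average over $\rho$. All the correlation is carried by the field $\mathbf b=\nabla g=-\beta(r)\hat{\mathbf r}$. With $\Lambda=3\omega/2-E_r>0$, the radial equation becomes

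$$
\beta'=\beta^2+\left(2\mu\omega r-\frac2r\right)\beta+\frac{2\mu}r-2\mu\Lambda . \tag{3}
$$

Our results involve two averages of this field:

$$
B=\langle\beta^2\rangle,\qquad \kappa=\tfrac13\langle|\nabla\mathbf b|^2\rangle=\tfrac13\left\langle\beta'^2+2\beta^2/r^2\right\rangle . \tag{4}
$$

### B. Measures and an exact representation of the correlation

Let $E_{\rm uncorr}$ be the minimum of the energy over normalized products $\phi(\mathbf x)\chi(\mathbf y)$. The confinement guarantees that a minimizer exists. By the rearrangement inequalities [11], its orbitals can be taken positive, radial and nonincreasing. We call these the MC-HF orbitals.

Following Ref. [6], we consider two correlation energies. The magnitude of the reference-dependent one is

$$
\varepsilon(m,\omega)=E_{\rm uncorr}-E_{\rm exact}.
$$

The magnitude of the reference-independent one is

$$
\varepsilon_{\rm ind}=\langle r^{-1}\rangle-\iint\frac{\rho_{\rm e}(\mathbf x)\rho_{\rm PCP}(\mathbf y)}{|\mathbf x-\mathbf y|}\,d\mathbf x\,d\mathbf y ,
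$$

where $\rho_{\rm e}$ and $\rho_{\rm PCP}$ are the exact one-particle densities.

For positive radial orbitals, write $\phi=ue^{-\omega x^2/2}$ and $\chi=ve^{-m\omega y^2/2}$. Let $\mathbf X,\mathbf Y,\mathbf Y'$ be independent random vectors with densities $\phi^2,\chi^2,\chi^2$, and let $\mathbb E$ denote their average. We use the classical ground-state substitution: write $\phi\chi=\Psi_{\rm exact}\cdot(\phi\chi/\Psi_{\rm exact})$ and integrate by parts. By Eq. (2), the excess energy $F=\langle\phi\chi|\hat H|\phi\chi\rangle-E_{\rm exact}$ is

$$
F=\frac12\mathbb E\left|\nabla\ln u(\mathbf X)-\mathbf b(\mathbf X-\mathbf Y)\right|^2+\frac1{2m}\mathbb E\left|\nabla\ln v(\mathbf Y)+\mathbf b(\mathbf X-\mathbf Y)\right|^2, \tag{5}
$$

and $\varepsilon=\min F$.

Next, let $\bar g(\mathbf x)=\mathbb E\,g(|\mathbf x-\mathbf Y|)$ and $\bar{\mathbf b}=\nabla\bar g$. Let $\bar\rho$ be the normalized density proportional to $e^{-\omega x^2+2\bar g}$, and write $\phi=\bar\rho^{1/2}w$. Define

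$$
D=\int\bar\rho\,|\nabla w|^2,\qquad K=\frac1{2m}\mathbb E|\nabla\ln v(\mathbf Y)|^2,
$$

$$
q(\mathbf x)=\tfrac14\mathbb E|\mathbf b(\mathbf x-\mathbf Y)-\mathbf b(\mathbf x-\mathbf Y')|^2,\qquad Q(\mathbf x)=q(\mathbf x)+\frac1{2m}\mathbb E|\mathbf b(\mathbf x-\mathbf Y)|^2 .
$$

Splitting $\mathbf b$ into its mean and its fluctuation shows that the first term of Eq. (5) equals $D/2+\mathbb Eq(\mathbf X)$. In particular, $\mathbb Eq(\mathbf X)\le F$. Expanding the second term gives

$$
F=\tfrac12D+\mathbb EQ(\mathbf X)+K+I,\qquad |I|\le2\sqrt{K\,\mathbb Eq(\mathbf X)/m}. \tag{6}
$$

Here $I=m^{-1}\mathbb E[\nabla\ln v(\mathbf Y)\cdot\mathbf b(\mathbf X-\mathbf Y)]$. Since $\mathbb E\nabla\ln v(\mathbf Y)=0$, we may subtract $\bar{\mathbf b}(\mathbf X)$ from $\mathbf b$ in this expression. The bound on $I$ then follows from the Cauchy-Schwarz inequality.

## III. Results

Throughout, $C$ and $c$ are positive constants **independent of both $m$ and $\omega$**, whose values may change from line to line. The same independence holds for $O(\cdot)$. The symbol $\asymp$ means that the ratio of the two sides lies between two such constants.

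### A. The length scales of the electron-PCP system

We first show that the size of the pair is $\ell=(1+\omega)^{-1/2}$.

**Lemma 1.** *For $1/2\le\mu\le1$ and $\omega>0$, we have $\max(0,\mu-\mu\omega r)\le\beta\le\mu$. The first three derivatives of $\beta$ with respect to $r/\ell$ are bounded by a fixed polynomial in $r/\ell$. Moreover,*

$$
\rho(0)\asymp\ell^{-3},\qquad\rho(r)\le C\ell^{-3}e^{-cr/\ell},\qquad B\asymp1,\qquad\kappa\asymp\ell^{-2},
$$

$$
B=2\mu\left(\langle r^{-1}\rangle-\Lambda\right),\qquad\kappa=\frac{2\mu}3\left[2\pi\rho(0)-\mu\omega\langle r^{-1}\rangle-\omega B\right]. \tag{7}
$$

*Proof.* We use a standard Sturm comparison principle. If $\psi_1,\psi_2$ are ground states of radial potentials and $V_2-V_1$ is nondecreasing, then $\psi_2/\psi_1$ is nonincreasing. Indeed, $r^2(\psi_1\psi_2'-\psi_2\psi_1')$ vanishes at $0$ and at $\infty$. Its derivative, $2\mu r^2\psi_1\psi_2(V_2-V_1-E_2+E_1)$, can change sign only from negative to positive, so the function is nonpositive.

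Compare $\psi$ with the oscillator ground state, with the hydrogen-like ground state, and with $e^{-\mu r-\mu\omega r^2/2}$, which is the ground state of $\hat H_r+\mu\omega r$. This gives the bounds on $\beta$, and also

$$
e^{-2\mu r-\mu\omega r^2}\le\rho(r)/\rho(0)\le\min\left(e^{-2\mu r},e^{-\mu\omega r^2}\right). \tag{8}
$$

The estimates on $\rho$ follow by normalization. Expanding $B=\|(\nabla+\mu\omega\mathbf r)\psi\|^2$ gives the first identity in Eq. (7). Hence $\Lambda\le\langle r^{-1}\rangle\le C/\ell$.

Now write $e^g=\sum_kf_k(r/\ell)^k$, with $f_0=1$ and $f_{-1}=0$. The radial equation gives

$$
(k+1)(k+2)f_{k+1}=-2\mu\ell f_k+2\mu\ell^2[\Lambda+(k-1)\omega]f_{k-1}.
$$

By induction, $|f_k|\le\ell C^k$ for $k\ge1$. Thus $\beta$ is analytic and bounded in a fixed disk of the variable $r/\ell$, and Cauchy's estimates bound its derivatives near the origin. Away from the origin, Eq. (3) and its derivatives give the polynomial bounds. Since $\beta(0)=\mu\ge1/2$, the estimates on $B$ and $\kappa$ follow.

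Finally, differentiating Eq. (3) gives

$$
(r^2\rho\beta')'=2\rho\,[\mu\omega r^2\beta-\mu+\beta].
$$

Multiplying by $\beta$ and integrating yields $3\kappa=2\mu(\langle\beta/r^2\rangle-\omega B)$. Since $\rho\beta=-\rho'/2-\mu\omega r\rho$, we have $\langle\beta/r^2\rangle=2\pi\rho(0)-\mu\omega\langle r^{-1}\rangle$. This proves the second identity. ∎

The mean-field PCP will turn out to have an effective frequency $\Omega$, a width $\sigma$, and a relative width $\eta$:

$$
\Omega=\sqrt{\omega^2+\kappa/m},\qquad\sigma=(m\Omega)^{-1/2},\qquad\eta=\sigma/\ell .
$$

Lemma 1 gives $\Omega\asymp\omega+m^{-1/2}$. Therefore

$$
\Omega-\omega\asymp\eta^2\asymp\frac{1+\omega}{\sqrt m+m\omega},\qquad\frac cm\le\eta^2\le\frac C{\sqrt m},\qquad\eta^2\le C\Omega,\qquad\sigma\le\eta. \tag{9}
$$

Thus, for a heavy PCP, $\eta$ is small at *every* frequency. We write $L=\ln(1/\eta)$.

### B. The correlation energy and the overlocalization of heavy PCPs

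**Theorem 1.** *There is an $m_0$ such that, for all $m\ge m_0$ and all $\omega>0$, we have $\varepsilon=\varepsilon_A+O(\eta^4L)$, where*

$$
\boxed{\;\varepsilon_A=\frac32(\Omega-\omega)+\frac B{2m}-\frac{8\sqrt{2\pi}}3\,\frac{\mu^2\rho(0)}{(m\Omega)^{3/2}}\;} \tag{10}
$$

*In particular, $\varepsilon/\varepsilon_A=1+O(m^{-1/2}\ln m)$ uniformly in $\omega$.*

*The MC-HF orbital $\chi$ satisfies $\|\chi-\chi_\Omega\|\le C\eta\sqrt L$, where $\chi_\Omega\propto e^{-m\Omega y^2/2}$ is normalized. The overlocalization factor is*

$$
\frac{\langle y^2\rangle_{\rm exact}}{\langle y^2\rangle_{\text{MC-HF}}}=\sqrt{1+\frac\kappa{m\omega^2}}\,\left[1+O(\eta\sqrt L)\right]. \tag{11}
$$

By Eq. (7), these formulas require only three numbers from the relative motion: $E_r$, $\langle r^{-1}\rangle$ and $\rho(0)$. No self-consistent calculation is needed.

The proof uses two lemmas, which are proved in the Appendix. Put $S=\mathbb E|\mathbf Y|^2$ and $Z=\mathbb E|\mathbf Y-\mathbf Y'|^3$.

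**Lemma 2.** *Let $\chi$ be radial with $\mathbb E|\mathbf Y|^6\le A\sigma^6$. For large $m$, with constants depending only on $A$,*

$$
\bar Q:=\int\bar\rho\,Q=\frac\kappa2S+\frac B{2m}-\frac\pi3\mu^2\rho(0)Z+O(\eta^4L). \tag{12}
$$

*Moreover, every normalized radial $\phi$ satisfies $D/2+\mathbb EQ(\mathbf X)\ge\bar Q-C\eta^4$.*

**Lemma 3.** *If $m$ is large and $\varepsilon\le C\eta^2$, then the MC-HF orbital satisfies $\mathbb E|\mathbf Y|^6\le C\sigma^6$.*

*Proof of Theorem 1.* Let $\Xi$ be the excitation energy of $\chi$ in an oscillator of frequency $\Omega$:

$$
\Xi=\left\langle\chi\left|-\frac{\nabla^2}{2m}+\frac{m\Omega^2y^2}{2}\right|\chi\right\rangle-\frac32\Omega=\frac1{2m}\mathbb E|\nabla\ln\chi+m\Omega\mathbf Y|^2 .
$$

The quantity $K$ is the same expression with $\omega$ in place of $\Omega$. Hence

$$
K+\frac\kappa2S=\frac32(\Omega-\omega)+\Xi,\qquad\sqrt K\le\sqrt\Xi+(\Omega-\omega)\sqrt{mS/2}. \tag{13}
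$$

Whenever $S\le C\sigma^2$ and $\mathbb Eq(\mathbf X)\le C\eta^2$, Eqs. (6), (9) and (13) give

$$
|I|\le C\eta\sqrt{\Xi/m}+C\eta^3\sigma\le\tfrac14\Xi+C\eta^4. \tag{14}
$$

For the upper bound, take $\chi=\chi_\Omega$ and $w=1$. Then $D=\Xi=0$ and $Z=Z_\Omega:=8\sqrt{2/\pi}\,\sigma^3$. Also $\mathbb Eq(\mathbf X)\le\bar Q\le C\eta^2$. Equations (6) and (12)–(14) yield

$$
\varepsilon\le\varepsilon_A+C\eta^4L\le C\eta^2 .
$$

For the lower bound, take the MC-HF orbitals. Lemma 3 now applies, and therefore so does Lemma 2. Equation (14) holds because $\mathbb Eq(\mathbf X)\le\varepsilon$.

The oscillator gap gives $\|\chi-\chi_\Omega\|^2\le2\Xi/\Omega$. The Cauchy-Schwarz inequality and the moment bound then give

$$
|Z-Z_\Omega|\le C\sigma^3\sqrt{\Xi/\Omega},\qquad\left|S-\tfrac32\sigma^2\right|\le C\sigma^2\sqrt{\Xi/\Omega}. \tag{15}
$$

Replacing $Z$ by $Z_\Omega$ in Eq. (12) thus costs at most $C\eta^3\sqrt{\Xi/\Omega}\le\Xi/4+C\eta^4$. Collecting the terms in Eq. (6), we obtain

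$$
\varepsilon\ge\varepsilon_A+\tfrac12\Xi-C\eta^4L .
$$

This proves the energy formula. The relative error follows from $\varepsilon_A\asymp\eta^2$.

The two bounds together also give $\Xi\le C\eta^4L$, so $\Xi/\Omega\le C\eta^2L$. This proves the statement about $\chi$. By Eq. (15), it also gives $S=\frac3{2m\Omega}[1+O(\eta\sqrt L)]$.

In the exact state, $\langle y^2\rangle=3/(2M\omega)+\langle r^2\rangle/M^2$. Since $\beta\ge0$, we have $\langle r^2\rangle\le3/(2\mu\omega)$. The exact value therefore lies between $3/(2M\omega)$ and $3/(2m\omega)$, which proves Eq. (11). ∎

In weak traps the result is fully explicit. For $\omega\le1$, Eq. (8) and normalization give

$$
|\rho(r)-e^{-2r}/\pi|\le C(\omega+m^{-1})e^{-r/2}. \tag{16}
$$

Hence $\kappa=4/3+O(\omega+m^{-1})$, and

$$
\varepsilon=\frac32\left(\sqrt{\omega^2+\frac4{3m}}-\omega\right)\left[1+O(\omega+m^{-1/4})\right]. \tag{17}
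$$

In the limit $\omega\to0$, Eq. (10) gives

$$
\varepsilon=\sqrt3\,m^{-1/2}-\frac4{3^{1/4}\sqrt\pi}\,m^{-3/4}+O(m^{-1}\ln m).
$$

The physical origin of $\kappa$ is simple. In the exact state the electron follows the PCP. In the product state the PCP moves through a frozen electron cloud, which acts as a spurious spring of constant $\kappa$. The extra zero-point energy of this spring gives Eq. (17), and the compression it causes gives Eq. (11).

### C. The correlation energy for arbitrary mass

**Theorem 2.** *As $\omega\to\infty$, uniformly in $m\ge1$, we have $\varepsilon=\varepsilon_\infty(m)+O(\omega^{-1/2})$, where*

$$
\varepsilon_\infty(m)=\mu\left[G(1)-G(\mu)-G(1-\mu)\right],\qquad G(t)=\frac4\pi\left[1-\frac{\arcsin t}t+\ln\frac2{1+\sqrt{1-t^2}}\right]. \tag{18}
$$

*Proof.* Put

$$
\boldsymbol\xi_1=\sqrt\omega\,\mathbf x,\qquad\boldsymbol\xi_2=\sqrt{m\omega}\,\mathbf y,\qquad\mathbf z=\sqrt\mu\,\boldsymbol\xi_1-\sqrt{1-\mu}\,\boldsymbol\xi_2,\qquad\lambda=\sqrt{\mu/\omega}.
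$$

After dividing wavefunctions by the noninteracting ground state, we have $(\hat H-3\omega)/\omega=\hat N-\lambda/z$. Here $\hat N=\hat N_1+\hat N_2$ counts oscillator quanta, and inner products carry the weight $\pi^{-3}e^{-\xi_1^2-\xi_2^2}$. Hardy's inequality gives $z^{-2}\le C(\hat N+1)$.

Expand $1/z=\sum_n\gamma_n\mathcal L_n(z)$ in the normalized Laguerre polynomials $\mathcal L_n\propto L_n^{(1/2)}(z^2)$, which satisfy $\hat N\mathcal L_n=2n\mathcal L_n$. Their generating function gives

$$
\sum_nt^n\langle z^{-1}|L_n^{(1/2)}\rangle=2[\pi(1-t)]^{-1/2},
$$

and $\|L_n^{(1/2)}\|^2=(2n+1)4^{-n}\binom{2n}n$. Therefore

$$
\gamma_n^2=\frac4\pi\frac{\binom{2n}n}{4^n(2n+1)},\qquad\sum_{n\ge1}\frac{\gamma_n^2t^{2n}}{2n}=\frac4\pi\int_0^t\frac{\arcsin s-s}{s^2}\,ds=G(t).
$$

By regular perturbation theory, the lowest eigenvalue of $\hat N-\lambda/z$ is $-\lambda\gamma_0-\lambda^2G(1)+O(\lambda^3)$.

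Write a normalized real product as $\Phi=(\alpha_1+u_1)(\alpha_2+u_2)$, with $\alpha_i\ge0$ and $u_i\perp1$. Put $\nu=\sum_i\langle u_i|\hat N_i|u_i\rangle$. Since $1-\alpha_i\le\|u_i\|^2\le\nu$, we have

$$
\|\Phi-1-u_1-u_2\|\le C\nu,\qquad\langle\Phi-1|\hat N+1|\Phi-1\rangle\le C\nu .
$$

The energy of $\Phi$ is therefore

$$
-\lambda\gamma_0+\nu-2\lambda\langle z^{-1}|u_1+u_2\rangle+O(\lambda\nu).
$$

The linear term is $O(\lambda\sqrt\nu)$. Hence a minimizer has $\nu=O(\lambda^2)$, with or without the last term, and that term contributes only $O(\lambda^3)$.

By Mehler's formula, averaging $\mathcal L_n(z)$ over $\boldsymbol\xi_2$ gives $\mu^n\mathcal L_n(\xi_1)$. Averaging over $\boldsymbol\xi_1$ gives $(1-\mu)^n\mathcal L_n(\xi_2)$. Completing the square in $u_1$ and $u_2$ gives the minimum

$$
-\lambda\gamma_0-\lambda^2[G(\mu)+G(1-\mu)]+O(\lambda^3).
$$

Subtracting the exact eigenvalue and using $\omega\lambda^2=\mu$ proves Eq. (18). ∎

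At $m=1$, Eq. (18) gives $0.04970$, the known Harmonium constant [2]. This is expected, since a second-order energy does not depend on the sign of the interaction. At large mass, $\varepsilon_\infty\sim(2-4/\pi)/m$.

The bracket in Eq. (18) is stationary at $\mu=1/2$, while its prefactor increases with $m$. Thus $\varepsilon_\infty$ initially *increases* with the mass; for example, $\varepsilon_\infty(2)=0.0605$. The inverse relation with mass described in Ref. [6] therefore fails near the positron mass.

Theorems 1 and 2 lead to a law for the entire parameter space.

**Theorem 3.** *For all $m\ge1$ and all $\omega>0$,*

$$
c\,\frac{1+\omega}{\sqrt m+m\omega}\le\varepsilon(m,\omega)\le C\,\frac{1+\omega}{\sqrt m+m\omega}. \tag{19}
$$

*Proof.* For $m\ge m_0$ this follows from Theorem 1 and Eq. (9). For $m\le m_0$ we must show that $\varepsilon\asymp1$. Taking $u$ and $v$ constant in Eq. (5) gives $\varepsilon\le\mu/2$. Theorem 2 gives the lower bound for large $\omega$, since the series for $G$ shows that $\varepsilon_\infty>0$.

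For small $\omega$, a hydrogen-like trial function gives

$$
E_{\rm exact}\le-\frac\mu2+\frac32\omega+\frac{3\omega^2}{2\mu}, \tag{20}
$$

so that $E_{\rm exact}\le-1/5$. The Coulomb uncertainty inequality, $\int\phi^2/|\mathbf x-\mathbf y|\,d\mathbf x\le\|\nabla\phi\|$, gives $E_{\rm uncorr}\ge-\|\nabla\phi\|$. Hence either $\varepsilon\ge1/10$ or $\|\nabla\phi\|\ge1/10$.

The center-of-mass kinetic energy of a real product is $(\|\nabla\phi\|^2+\|\nabla\chi\|^2)/2M$, and its relative energy is at least $E_r$. In the second case, therefore, $\varepsilon\ge1/(200M)-3\omega/2$. This is bounded below by a positive constant for small $\omega$.

The remaining parameters form a compact set. On it $\varepsilon$ is continuous, because both energies are concave in the coefficients $(1/m,\omega^2,m\omega^2)$. It is also positive: by Eq. (5), $\varepsilon=0$ would force $\mathbf b$ to be constant, contradicting $\kappa>0$. ∎

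### D. The structure of the intermediate regime

The reference-independent energy has a different crossover.

**Theorem 4.** *For $\omega\le1$ and $a=\sqrt{2/(M\omega)}$,*

$$
\varepsilon_{\rm ind}=\Theta(a)\left[1+O(\omega+m^{-1})\right],\qquad\Theta(a)=1-\frac{2a}{\sqrt\pi}-(1-2a^2)e^{a^2}\operatorname{erfc}a. \tag{21}
$$

*Proof.* Draw an electron and a PCP from two independent copies of the exact state. Their separation is $\mu\mathbf r+\mathbf r'/M+\boldsymbol\Gamma$. The three vectors are independent, $\mathbf r$ and $\mathbf r'$ have density $\rho$, and $\boldsymbol\Gamma$ has density proportional to $e^{-\Gamma^2/a^2}$.

By Newton's theorem, the field of the charge distribution of $\mu\mathbf r$ is at most $\langle r^{-2}\rangle/\mu^2$. Dropping $\mathbf r'/M$ therefore changes the mean inverse separation by at most $\langle r^{-2}\rangle\langle r\rangle/(\mu^2M)$. The field of the distribution of $\boldsymbol\Gamma$ at distance $s$ is at most $s^{-2}$. Replacing $\mu\mathbf r$ by $\mathbf r$ therefore costs at most $\langle r^{-1}\rangle/m$. Consequently,

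$$
\varepsilon_{\rm ind}=\left\langle r^{-1}\operatorname{erfc}(r/a)\right\rangle+O(1/m).
$$

For the density $e^{-2r}/\pi$, this average is $4\int_0^\infty re^{-2r}\operatorname{erfc}(r/a)\,dr$. Integration by parts shows that it equals $\Theta(a)$. By Eq. (16), using this density in place of $\rho$ costs at most

$$
C(\omega+m^{-1})\Theta(a/4)\le C(\omega+m^{-1})\Theta(a).
$$

Finally, $\Theta(a)\asymp\min(1,a^2)$, so $1/m\le C(\omega+m^{-1})\Theta(a)$. ∎

For heavy PCPs, the intermediate regime of Ref. [6] thus contains three separate crossovers:

1. At $\omega\sim1/m$, the center of mass becomes localized within one atomic radius, and $\varepsilon_{\rm ind}$ begins to fall.
2. At $\omega\sim2/\sqrt{3m}$, the trap overtakes the spurious spring. Then $\varepsilon$ begins to fall and the overlocalization factor approaches one.
3. At $\omega\sim1$, the intracule changes from exponential to Gaussian form, as observed in Ref. [6].

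Table I lists the resulting regimes. The correlation effects have largely decayed while the pair is still atom-like. The second crossover lies near $\omega=0.027$ for the proton and $0.080$ for the muon. These values are comparable to the frequencies $0.01$ and $0.02$ used to model ambient conditions [5].

**Table I.** Leading behavior for $m\gg1$. In the last row, $\omega\to\infty$ is taken first.

| Range | $\varepsilon$ | $\varepsilon_{\rm ind}$ | Overlocalization factor |
|---|---|---|---|
| $\omega\ll m^{-1}$ | $\sqrt{3/m}$ | $1$ | $2/(\omega\sqrt{3m})$ |
| $m^{-1}\ll\omega\ll m^{-1/2}$ | $\sqrt{3/m}$ | $2/(m\omega)$ | $2/(\omega\sqrt{3m})$ |
| $m^{-1/2}\ll\omega\ll1$ | $1/(m\omega)$ | $2/(m\omega)$ | $1$ |
| $\omega\gg1$ | $(2-4/\pi)/m$ | not treated | $1$ |

Table II compares the formulas, which contain no fitted parameters, with the published data. Equation (10) differs from those data by about 4% for the proton and 9% for the muon.

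**Table II.** The closed formulas and the values in Table II of Ref. [6]. In Eq. (10) we use the hydrogen-like values $\rho(0)=\mu^3/\pi$, $\langle r^{-1}\rangle=\mu$ and $E_r=-\mu/2$.

| $m$ | $\omega$ | Eq. (10) | $\varepsilon$ [6] | Eq. (21) | $\varepsilon_{\rm ind}$ [6] |
|---|---|---|---|---|---|
| 207 | 0.0001 | 0.090 | 0.0828 | 0.886 | 0.8813 |
| 207 | 0.01 | 0.076 | 0.0696 | 0.293 | 0.2886 |
| 1836 | 0.0001 | 0.0344 | 0.0332 | 0.684 | 0.6838 |
| 1836 | 0.01 | 0.0226 | 0.0218 | 0.069 | 0.0683 |

For $m=1,10,207,1836$, Eq. (18) gives $0.0497$, $0.0370$, $0.0031$ and $0.0004$. The published values at the finite frequency $\omega=100$ are $0.0506$, $0.0389$, $0.0033$ and $0.0004$.

### E. The comparison with the adiabatic approximation

Reference [6] asks whether the correlation energy or the non-adiabatic energy is larger. With the mass-independent adiabatic energies of its Table IV, the latter is $E_{\text{non-ad}}=E_r(\mu)-E_r(1)$.

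The Hellmann-Feynman and virial theorems give $\partial_\mu E_r=-\langle r^{-1}\rangle/2\mu$. By Lemma 1 and Theorem 3, it follows that

$$
\frac\varepsilon{E_{\text{non-ad}}}\asymp\frac{\sqrt{1+\omega}}{\omega+m^{-1/2}}
$$

for all parameters.

At fixed $\omega$, Eqs. (7) and (10) give $m\varepsilon\to\pi\rho(0)/\omega-\langle r^{-1}\rangle/2$ as $m\to\infty$. Similarly, $mE_{\text{non-ad}}\to\langle r^{-1}\rangle/2$. Here and below, $\rho$ is evaluated at $\mu=1$. Thus

$$
\lim_{m\to\infty}m(\varepsilon-E_{\text{non-ad}})=\frac{\pi\rho(0)}\omega\left[1-4\int_0^\infty z\,\frac{\rho(z/\sqrt\omega)}{\rho(0)}\,dz\right]. \tag{22}
$$

In the variable $z=\sqrt\omega\,r$, the potential is $z^2/2-\omega^{-1/2}/z$. By the comparison principle, the ratio inside the integral increases with $\omega$. By Eq. (8), it goes from $0$ to $e^{-z^2}$. The bracket therefore decreases strictly from $1$ to $-1$ and has exactly one zero, $\omega_c$. Inserting the bounds of Eq. (8) shows that the bracket is positive at $\omega=1$ and negative at $\omega=6$.

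For a sufficiently heavy PCP, the correlation energy is therefore the larger one at any fixed $\omega<\omega_c$. It is the smaller one at any fixed $\omega>\omega_c$. The bound $1<\omega_c<6$ is consistent with Ref. [6], where the sign change falls between $\omega=1$ and $10$ for both the muon and the proton.

## IV. Conclusions and prospects

We have determined the order of the correlation energy of the exotic Harmonium for every mass and frequency. Its value is given with controlled error for heavy PCPs at all frequencies, and for all PCPs at high frequencies. The intermediate regime appears complex because the two correlation energies and the intracule change at three different frequency scales.

Some questions remain open. We have not made $C$ and $m_0$ explicit, so Table II is a comparison and not a certified error bar. For light PCPs at moderate or low frequency, we obtain only the order of $\varepsilon$. Equation (11) establishes overlocalization only where its square root differs from one by more than the error term.

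The results also suggest tests for electron-PCP correlation methods. A method intended for several PCP masses should reproduce both the $m^{-1/2}$ law in weak traps and the $m^{-1}$ law at fixed confinement. Since Eq. (5) relies on a nodeless ground state, the approach may extend to two singlet-coupled electrons and a PCP.

## Appendix: Analytical methods and estimates

### 1. Proof of Lemma 2

In this subsection lengths are measured in units of $\ell$, and densities are normalized accordingly. The values of $\mathbf b$ and $g$ are not rescaled, so $\nabla g=\ell\mathbf b$. The products $\kappa S$ and $\rho(0)Z$ are unchanged, and $\mathbb E|\mathbf Y|^k\le C\eta^k$ for $k\le6$. We put $r=|\mathbf x|$. The letter $P$ denotes a polynomial in $r$ with fixed positive coefficients, which may change from line to line.

**Difference estimates.** We have

$$
|\mathbf b(\mathbf x-\mathbf y)-\mathbf b(\mathbf x)|\le|\mathbf y|P/r. \tag{A1}
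$$

For $|\mathbf y|\le r/2$ this follows from $|\nabla\mathbf b|\le P/r$. Otherwise it follows from $|\mathbf b|\le1$.

The same division into cases, using a Hessian bound in the first and a Lipschitz bound in the second, gives for $|\mathbf y|\le1$

$$
|f(\mathbf x+\mathbf y)+f(\mathbf x-\mathbf y)-2f(\mathbf x)|\le|\mathbf y|^2P/r,\qquad f=g,\ \beta^2,\ \rho. \tag{A2}
$$

For $f=\rho$, the factor $P$ may be replaced by $Ce^{-cr}$. For $g$ and $\beta^2$, the bound also holds when $|\mathbf y|>1$, because $g$ is Lipschitz and $\beta^2$ is bounded.

The distribution of $\mathbf Y$ is even, and $1/m\le C\eta^2$. Hence

$$
0\le Q\le\frac{\eta^2P}{r^2},\qquad|\bar g-g|\le\min\left(C\eta,\frac{\eta^2P}r\right),\qquad\left|\mathbb E|\mathbf b(\mathbf x-\mathbf Y)|^2-\beta^2\right|\le\frac{\eta^2P}r. \tag{A3}
$$

Since $\bar\rho\propto\rho\exp[2(\bar g-g)-\omega\ell^2r^2/M]$, these bounds give

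$$
|\bar\rho-\rho|\le C\eta^2e^{-cr}/(r+\eta).
$$

It follows that

$$
\bar Q=\int\rho\,q+\frac B{2m}+O(\eta^4L). \tag{A4}
$$

**The contribution of the cusp.** Put $\mathbf t=\mathbf y-\mathbf y'$, $t=|\mathbf t|$ and $h=|\mathbf y|+|\mathbf y'|$. We claim that

$$
\int\rho\,|\mathbf b(\mathbf x-\mathbf y)-\mathbf b(\mathbf x-\mathbf y')|^2d\mathbf x=\kappa t^2-\frac{4\pi}3\mu^2\rho(0)t^3+O\!\left(h^4\ln(2+h^{-1})\right). \tag{A5}
$$

For $h\ge1$ every term is $O(h^4)$, so assume $h<1$. Write $\delta\mathbf f=\mathbf f(\mathbf x+\mathbf t/2)-\mathbf f(\mathbf x-\mathbf t/2)$ and $\mathbf s=(\mathbf y+\mathbf y')/2$. The left side of Eq. (A5) is then $\int\rho(\mathbf x+\mathbf s)|\delta\mathbf b|^2$.

The function $|\delta\mathbf b|^2$ is even in $\mathbf x$. By Eqs. (A1) and (A2), replacing $\rho(\mathbf x+\mathbf s)$ by $\rho(\mathbf x)$ therefore costs at most

$$
Ch^2\int e^{-cr}r^{-1}\min(1,h^2/r^2)\,d\mathbf x ,
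$$

which is within the claimed error.

Define $T[\mathbf f]=|\delta\mathbf f|^2-|(\mathbf t\cdot\nabla)\mathbf f|^2$. By rotational invariance,

$$
\int\rho|\delta\mathbf b|^2=\kappa t^2+\int\rho\,T[\mathbf b].
$$

Write $\mathbf b=-\mu\hat{\mathbf r}+\mathbf d$. Since $\beta(0)=\mu$, Lemma 1 gives $|\nabla^j\mathbf d|\le Pr^{1-j}$ for $j\le3$. Also $|\nabla^j\hat{\mathbf r}|\le Cr^{-j}$. We use Taylor's formula for the central difference when $r\ge t$, and direct bounds when $r<t$. This gives

$$
|T[\hat{\mathbf r}]|\le C\min\left(\frac{t^2}{r^2},\frac{t^4}{r^4}\right),\qquad|T[\mathbf b]-\mu^2T[\hat{\mathbf r}]|\le P\min\left(\frac{t^2}r,\frac{t^4}{r^3}\right).
$$

Together with $|\rho-\rho(0)|\le C\min(r,1)$, these estimates imply

$$
\int\rho\,T[\mathbf b]=\mu^2\rho(0)\int T[\hat{\mathbf r}]+O\!\left(t^4\ln(2+t^{-1})\right).
$$

To evaluate the last integral, use prolate spheroidal coordinates $(\xi,\zeta,\varphi)$ with foci $\pm\mathbf t/2$. In these coordinates,

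$$
|\delta\hat{\mathbf r}|^2=\frac{4(1-\zeta^2)}{\xi^2-\zeta^2},\qquad d\mathbf x=\frac{t^3}8(\xi^2-\zeta^2)\,d\xi\,d\zeta\,d\varphi .
$$

The integral of $|\delta\hat{\mathbf r}|^2$ over $\xi\le2R/t$ is thus $\frac{8\pi}3t^2R-\frac{4\pi}3t^3$. The integral of $|(\mathbf t\cdot\nabla)\hat{\mathbf r}|^2$ over $r\le R$ is $\frac{8\pi}3t^2R$. The two regions differ by a volume $O(R)$, on which the integrands are $O(R^{-2})$. Letting $R\to\infty$ gives $\int T[\hat{\mathbf r}]=-4\pi t^3/3$, which proves Eq. (A5).

We now average Eq. (A5) over $\mathbf Y$ and $\mathbf Y'$. We have $\mathbb Et^2=2S$, and

$$
h^4\ln(2+h^{-1})\le(h^4+\eta^4)\ln(2+\eta^{-1}).
$$

With Eq. (A4), this proves Eq. (12). Its cubic term has the form of Friar's finite-size correction [10].

**The relaxation of the electron.** By Eq. (A3), $\bar\rho\asymp\hat\rho:=\rho e^{-\omega\ell^2r^2/M}$. Lemma 1 gives $\hat\rho\asymp1$ for $r\le8$. For $r\ge8$, it gives

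$$
-(\ln r^2\hat\rho)'\ge\max\left(\ell,(1-\ell^2)r\right)-2/r\ge1/4 .
$$

Put $w_*=w(8)$ and $\tilde w=w-w_*$. Integration by parts gives the Hardy inequalities

$$
\int_0^8\tilde w^2dr\le4\int_0^8r^2w'^2dr,\qquad\int_8^\infty r^2\hat\rho\,\tilde w^2dr\le64\int_8^\infty r^2\hat\rho\,w'^2dr .
$$

Hence, with $D$ in the original units,

$$
\int\bar\rho(1+r^{-2})\tilde w^2\le C\ell^2D\le CD .
$$

Normalization then gives $|w_*|\le1+C\sqrt D$. Using $Q\ge0$, Eq. (A3) and the Cauchy-Schwarz inequality, we find

$$
\mathbb EQ(\mathbf X)-\bar Q=\int\bar\rho\,(2w_*\tilde w+\tilde w^2)(Q-\bar Q)\ge-C\eta^2(\sqrt D+D).
$$

For small $\eta$, adding $D/2$ and minimizing over $D\ge0$ gives a lower bound $-C\eta^4$. ∎

### 2. Proof of Lemma 3

We return to atomic units. The orbital $\phi$ is the ground state in the trap plus the potential of the charge $\chi^2$. The field of this charge is at most $r^{-2}$. Comparison with $e^{-r-\omega r^2/2}$, as in Lemma 1, gives $\phi(r)\ge\phi(0)e^{-r-\omega r^2/2}$. By normalization, $\phi^2\le\phi(0)^2\le C\ell^{-3}$.

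Let $n(s)=\int_{x<s}\phi^2$. The orbital $\chi$ is the ground state, with eigenvalue $e_\chi$, of $-\nabla^2/2m+W$, where

$$
W(y)=\tfrac12m\omega^2y^2+\int_0^y\frac{n(s)}{s^2}\,ds .
$$

We have $0\le W\le C(m\omega^2+\ell^{-3})y^2\le Cm\Omega^2y^2$. Hence $e_\chi\le C\Omega$.

We next show that

$$
W(y)\ge c\,m\Omega^2\min(y^2,1). \tag{A6}
$$

If $\omega\ge m^{-1/2}$, then $\Omega\asymp\omega$ and the trap alone suffices.

Otherwise $m\Omega^2\asymp1$ and $\ell\asymp1$. Equation (20) and the hypothesis on $\varepsilon$ give $E_{\rm uncorr}\le-1/4$ for large $m$. Newton's theorem and the Cauchy-Schwarz inequality then give

$$
\tfrac14\le\mathbb E|\mathbf X-\mathbf Y|^{-1}\le\mathbb E|\mathbf X|^{-1}\le\tfrac18+C\sqrt{n(8)}.
$$

Thus $n(8)\ge c$. Since $\phi$ is nonincreasing, $n(s)\ge n(8)(s/8)^3$ for $s\le8$. This proves Eq. (A6).

For large $m$, the width $\sigma$ is small. Equation (A6) therefore implies $W-e_\chi\ge\Omega$ for $y\ge C\sigma$. Everywhere else, $W-e_\chi\ge-C\Omega$. Multiplying the eigenvalue equation by $y^{2k}\chi$ and integrating by parts gives

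$$
\mathbb E\left[(W-e_\chi)|\mathbf Y|^{2k}\right]=\frac{k^2}{2m}\,\mathbb E|\mathbf Y|^{2k-2}.
$$

For $k\le3$, it follows that

$$
\mathbb E|\mathbf Y|^{2k}\le C\sigma^{2k}+\tfrac12k^2\sigma^2\,\mathbb E|\mathbf Y|^{2k-2}.
$$

Taking $k=1,2,3$ in turn proves the lemma. ∎
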